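# Deterministic Graph Coloring in Dynamic Streams: The Pass–Color Tradeoff

Claude

*Autonomous unpublished manuscript*

## Abstract

A randomized semi-streaming algorithm can $(\Delta+1)$-color a graph of maximum degree $\Delta$ in one pass, even when the stream contains deletions. Assadi, Chen and Sun showed that a deterministic algorithm cannot come close in one pass, while $O(\log\Delta)$ passes give $O(\Delta)$ colors.

We prove that in dynamic streams no constant number of passes can replace randomness. For a wide range of $\Delta$, every deterministic $p$-pass semi-streaming algorithm needs $\Delta^{1+1/(16p2^p)}$ colors. In particular, $(\Delta+1)$-coloring and $O(\Delta)$-coloring require $(1-o(1))\log\log\Delta$ passes. The bound applies to arbitrary algorithms on streams of polynomial length whose final graph is simple. The proof uses the geometry of numbers to build a large family of graphs with identical sketches.

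We also give a non-uniform deterministic $p$-pass algorithm with $\Delta^{1+2^{-\Omega(p)}}$ colors. The optimal number of colors is therefore $\Delta^{1+2^{-\Theta(p)}}$.

## 1 Introduction

A semi-streaming algorithm reads an $n$-vertex graph in a few sequential passes and keeps $n\cdot\mathrm{polylog}(n)$ bits of memory. In a *dynamic* stream [AGM12], edges are both inserted and deleted. With randomization, one pass suffices for $(\Delta+1)$-coloring in this model [ACK19].

Assadi, Chen and Sun [ACS22] asked whether the randomization is needed. They ruled out deterministic one-pass algorithms with $\exp(\Delta^{o(1)})$ colors. They also obtained $O(\Delta^2)$ colors in two passes and $O(\Delta)$ colors in $O(\log\Delta)$ passes, both deterministically and in dynamic streams. For insertion-only streams, later algorithms achieve $\Delta+1$ colors in $O(\log\Delta\log\log\Delta)$ passes [ACGS23] and $O(\Delta)$ colors in $O(\sqrt{\log\Delta})$ passes [CCZ26].

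Chechik, Chen and Zhang [CCZ26] ask for the pass complexity of deterministic $O(\Delta)$-coloring, and note the absence of multi-pass lower bounds. The second pass already helps enormously, which leaves a basic question:

> *Can a few more passes make up for the lack of randomness? More generally, how many colors does a deterministic $p$-pass algorithm need?*

### 1.1 Our Contributions

We answer this question for dynamic streams. In this subsection, assume $n^{\Omega(1)}\le\Delta\le n^{8/9}$ and $p\le\log\log\Delta-3\log\log\log\Delta$. The formal theorems also cover much smaller degrees.

> **Result 1.** Every deterministic $p$-pass semi-streaming algorithm for dynamic streams needs at least $\Delta^{1+1/(16p2^p)}$ colors. Hence coloring with $\Delta+1$, $O(\Delta)$, or even $\Delta\cdot\mathrm{polylog}(n)$ colors requires $(1-o(1))\log\log\Delta$ passes.

To our knowledge, this is the first super-constant pass lower bound for these problems. The exponential dependence on $p$ cannot be avoided.

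> **Result 2.** There is a constant $c>0$ such that, for $p\ge2$, a deterministic $p$-pass semi-streaming algorithm colors dynamic streams with $\Delta^{1+O(2^{-cp})}$ colors.

For example, deterministic coloring with $\Delta\cdot2^{\sqrt{\log\Delta}}$ colors takes $\Theta(\log\log\Delta)$ passes.

These results have three limits. The hard streams have edge multiplicities above one at intermediate times, as the model of [AGM12] allows, and Result 1 says nothing about insertion-only streams. The algorithm is non-uniform and not time-efficient; it works in the same model as the lower bound. Finally, we do not match the lower bound for exactly $O(\Delta)$ colors.

### 1.2 Our Techniques

**Lower bound.** We first turn a streaming algorithm into $p$ rounds of adaptive linear sketches over finite abelian groups. Our main tool is an *Absorption Lemma*. After a sparse set of vertex pairs is set aside, any such sketch behaves like a real matrix whose output is known only approximately. An adversary can then work with fractional graphs and still produce simple graphs whose sketches agree exactly.

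**Algorithm.** We replace the stored monochromatic edges of a hash function by a dense weighted graph. A few counters then ensure that almost all vertices on which the *next* hash function fails are easier to color with the *previous* one.

### 1.3 Related Work

Our adversary follows [ACS22] in filling known non-edges until a large vertex set looks like a clique. The new difficulty is to remain consistent with earlier passes. A $\Theta(\log\log n)$ pass bound for approximate matching in dynamic streams was proved in [ABKNS25] by different methods.

Reductions from turnstile algorithms to linear sketches appear in [Gan08, LNW14, AHLW16], and [KP20] shows their limits. Fourier-analytic reductions for short streams appear in [HLY19, JLY26]. We use their large-spectrum approach and prove the version we need.

We also borrow several standard ideas:

- the canonical filtration of a lattice, due to Stuhler and Grayson (see [RS24]);
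- the absorbing method of Rödl, Ruciński and Szemerédi;
- Clarkson-style sampling;
- the minimax proof of the dense model theorem [RTTV08].

## 2 High-Level Overview

This section is informal.

### 2.1 Lower Bound of Result 1

Take $\Delta D$ vertices with edge density about $1/D$. In each pass, the algorithm can learn a sparse set $K$ of pairs. We would like to make all of them edges, but an earlier pass may have counted the edges in $K$.

So we choose a random $\delta$-fraction $U$ of the vertices, with $\delta^2\approx1/D$, and fill only the pairs of $K$ inside $U$. We thin out the rest of $K$ so that no pair changes in expectation. We also move other edges into $U$ until its internal degrees are again about $\Delta$. An earlier linear sketch cannot anticipate $U$, and a small correction hides both changes from it.

We are left with the same situation on about $\Delta\sqrt D$ vertices. After $p$ passes, about $\Delta D^{2^{-p}}$ vertices still look almost like a clique.

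This is an argument about real vectors, whereas a sketch may impose arbitrary congruences. To satisfy them, we reserve a sparse random set of pairs, the *absorber*, and rewrite it after rounding. The algorithm may learn the absorber completely. This helps little, since a random graph has no large clique.

### 2.2 Algorithm of Result 2

Suppose the stored edges let us color a vertex set with about $\Delta d$ colors. We choose a new hash function by counting collisions. Vertices with at most $\sqrt d$ times the normal number of collisions need only about $\Delta\sqrt d$ colors.

Further counters ensure that the other vertices are spread thinly in the old conflict graph. Apart from a small exceptional set, they need only about $\Delta d^{4/5}$ colors. The exceptional set has polynomially more memory per vertex. Each kind of progress can occur only $O(\log\log\Delta)$ times.

## 3 Preliminaries

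**Model.** A dynamic stream inserts and deletes copies of vertex pairs, keeping all multiplicities nonnegative. Its final graph must be *valid*: simple, with maximum degree at most a known bound $\Delta$. An algorithm with $S$ bits of space has at most $2^S$ states and arbitrary transitions, which may depend on the pass. Its output is a function of its final state.

**Notation.** Logarithms are base two, and $n$ is sufficiently large. "With high probability" (whp) means with probability $1-O(1/n)$. We identify a graph with its indicator vector and a pair $e$ with its unit vector. Vectors and matrices are padded with zeros when needed. An *$m$-bit sketch* on a set $E$ of pairs is a homomorphism from $\mathbb Z^E$ to an abelian group of order at most $2^m$.

Besides the Chernoff bound, we use the following results.

**Proposition 3.1** (Hoeffding, Hanson–Wright, matrix Bernstein; see [Ver18]).

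(a) Let $\xi_u\in[-1,1]$ be independent with mean zero. For fixed coefficients, with probability $1-O(n^{-5})$,
$$\Big|\sum_u b_u\xi_u\Big|=O(\sqrt{\log n})\|b\|_2\quad\text{and}\quad\Big|\sum_{u<v}a_{uv}\xi_u\xi_v\Big|=O(\log n)\|a\|_2 .$$

(b) Let $Y$ be a sum of independent positive semidefinite matrices of dimension at most $n^2$, each of norm at most $R\le1/\log n$. If $\|\mathbb EY\|\le1$, then whp $\|Y-\mathbb EY\|=O(\sqrt{R\log n})$.

**Proposition 3.2** ([Ban98] with [LSV86]). Let $B$ have $\mathrm{poly}(n)$ rows and columns of Euclidean norm $O(1)$. For every $g\in[0,1]^E$ there is $y\in\{0,1\}^E$ that agrees with $g$ on its integer coordinates and has $\|B(y-g)\|_\infty=O(\sqrt{\log n})$.

**Proposition 3.3** (Sauer–Shelah). A subset of $\{0,1\}^\Omega$ of size at least $2^{0.9|\Omega|}$ *shatters* (takes every pattern on) some set of at least $|\Omega|/4$ coordinates.

The determinant of a lattice is its covolume in its own span, with $\det\{0\}=1$. Sublattices of $\mathbb Z^E$ have determinant at least one and satisfy the standard inequality
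$$\det(\mathcal A+\mathcal B)\det(\mathcal A\cap\mathcal B)\le\det\mathcal A\,\det\mathcal B.\tag{1}$$

**Proposition 3.4** (Reverse Minkowski theorem [RS24]). If every sublattice of a rank-$k$ lattice $\mathcal L$ has determinant at least one, then $\sum_{y\in\mathcal L}e^{-\pi t^2\|y\|_2^2}\le3/2$ for $t=10(\log k+2)$.

## 4 The Lower Bound

The following theorem formalizes Result 1.

**Theorem 1.** There is a constant $C_0$ such that the following holds. Let $p\ge1$, $\Delta\le n^{8/9}$ and $\Delta^{1/(p2^p)}\ge(\log n)^{C_0}$. Suppose a deterministic $p$-pass algorithm uses at most $n\Delta^{1/(16p)}$ bits and outputs a proper coloring on every dynamic stream of length at most $n^{17}$. Then on some such stream it uses at least $\Delta^{1+1/(16p2^p)}$ colors.

### 4.1 From Streams to Sketches

Let $N=\binom n2$. For a sequence $w$ of insertions, let $\mathrm{fr}(w)\in\mathbb Z^N$ be its multiplicity vector.

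**Lemma 4.1.** Consider an automaton that reads insertions and has at most $2^m$ states, where $\log N\le m\le N$. There are a sequence $w$ of $O(N^8)$ insertions and, for each state $q$, an $O(m\log n)$-bit sketch $\phi_q$ with the following property. For every $z\in\{0,\pm1\}^N\cap\ker\phi_q$, some insertion sequence $w'$ with $\mathrm{fr}(w')=\mathrm{fr}(w)+z$ leads from $q$ to the same state as $w$.

*Proof.* For a small constant $c>0$, set
$$T=N^4,\quad m'=2m+\lceil\log T\rceil+2,\quad r=m'+2,\quad \epsilon=c/N,\quad M=\lceil r/\epsilon^2\rceil .$$
Let $\mu$ be the distribution of $N$ independent $\mathrm{Bin}(M,1/2)$ variables. Form $w$ from $T$ independent blocks $a_j\sim\mu$, each inserted in a fixed order. Its length is at most $TMN=O(N^8)$. It suffices to show that a fixed start state $q$ fails with probability at most $2^{-m-1}$.

Condition on the states between blocks. The blocks remain independent, and block $j$ has law $\mu_j=\mu(\cdot\mid A_j)$ for some set $A_j$. Except with probability $T2^{m-m'}\le2^{-m-2}$, every $\mu(A_j)$ is at least $2^{-m'}$. Assume this holds.

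Work modulo $R=TM+2$. Write $\chi(t)=e^{2\pi it}$ and $\hat\nu(\theta)=\sum_a\nu(a)\chi(\theta\cdot a)$ for $\theta\in(R^{-1}\mathbb Z/\mathbb Z)^N$. Define
$$\Gamma=\Big\{\theta:\ \tfrac1T\textstyle\sum_j\big(1-|\hat\mu_j(\theta)|^2\big)\le\frac1{2r}\Big\}.$$

*The sketch.* Call a list of frequencies *separated* if each nontrivial $\{0,\pm1\}$-combination has a coordinate at distance at least $\epsilon$ from $\mathbb Z$. Suppose $\theta_1,\dots,\theta_r\in\Gamma$ are separated. Some $j$ has $\sum_i(1-|\hat\mu_j(\theta_i)|^2)\le1/2$. Put
$$\Pi(a)=\prod_{i=1}^r\frac{1+\cos(2\pi\theta_i\cdot a-\arg\hat\mu_j(\theta_i))}2 .$$
Then $\mathbb E_{\mu_j}\Pi\ge1-\frac12\sum_i(1-|\hat\mu_j(\theta_i)|)\ge\frac34$, so $\mathbb E_\mu\Pi\ge\frac34 2^{-m'}$. Expanding the product gives $\mathbb E_\mu\Pi\le2^{-r}+\cos(\pi\epsilon)^M\le2^{1-r}$, a contradiction.

Thus a maximal separated list $(\theta_i)$ in $\Gamma$ has fewer than $r$ members. Let $\phi_q(z)=(\theta_i\cdot z\bmod1)_i$. By maximality, every $\theta\in\Gamma$ is coordinatewise within $\epsilon$ of a $\{0,\pm1\}$-combination of the list. Hence $\theta\cdot z$ is within $c$ of an integer for all $z\in\{0,\pm1\}^N\cap\ker\phi_q$.

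*Realizing $z$.* Assign the blocks independently and uniformly to $g=2N+m+2$ groups. Let $\nu_l$ be the law of the sum of group $l$. Over the assignment,
$$\mathbb E\sum_l\sum_{\theta\notin\Gamma}|\hat\nu_l(\theta)|^2\le gR^Ne^{-T/(2rg)}=o(1).$$
Fix an assignment attaining this bound.

Let $\psi$ be an $O(1)$-Lipschitz function on $\mathbb R/\mathbb Z$ that equals $1-\chi(t)$ for $|t|\le c$ and vanishes for $|t|\ge2c$. By Cauchy–Schwarz and Parseval, its Fourier coefficients satisfy
$$\sum_j|\psi_j|=O(\|\psi\|_2+\|\psi'\|_2)=O(\sqrt c)\le1/4 .$$
Fix $z$ as above, and let $Z$ be translation by $z$. The Fourier transform of $\nu_l-Z\nu_l-\sum_j\psi_jZ^j\nu_l$ vanishes on $\Gamma$ and has modulus at most $3|\hat\nu_l|$ elsewhere. By Cauchy–Schwarz and Parseval again, this function has $\ell_1$-norm $o(1)$. Therefore $\|\nu_l-Z\nu_l\|_1\le1/2$.

So, with probability at least $1/2$, the sum of group $l$ plus $z$ lies in the support of $\nu_l$. In that case we can replace the blocks of this group by members of their sets $A_j$ and change the sum by exactly $z$; the choice of $R$ excludes wraparound. The states between blocks do not change. The groups are independent, so some $z$ fails in all groups with probability at most $3^N2^{-g}\le2^{-m-2}$. ∎

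A *$p$-round sketching algorithm* queries $\phi_1(x),\dots,\phi_p(x)$ on a valid graph $x$. It chooses each sketch from the earlier answers, and computes its output from all the answers.

**Lemma 4.2.** Let $p\le\log n$ and $\log N\le pS\le N$. A deterministic $p$-pass, $S$-bit coloring algorithm for streams of length at most $n^{17}$ yields a $p$-round sketching algorithm with $O(p^2S\log n)$ bits in total and no more colors.

*Proof.* Apply Lemma 4.1 to the product of the $p$ automata, one for each pass. We construct valid graphs $x_1,\dots,x_{p+1}$ and streams
$$s_i=\underbrace{w\cdots w}_{p-i+1}\;w_{i-1}\cdots w_1\;(\text{insert }x_1)\;(\text{delete }p\cdot\mathrm{fr}(w)),$$
where $\mathrm{fr}(w_j)=\mathrm{fr}(w)+x_{j+1}-x_j$. Thus $s_i$ is a dynamic stream for $x_i$ of length at most $n^{17}$.

At the start of round $i$, we know the initial states of passes $1,\dots,i$, by simulating $i-1$ passes on $s_{i-1}$. We therefore know the state of each of these passes after $p-i$ copies of $w$. Extend this tuple arbitrarily to a product state $q$, and query $\phi_i=\phi_q$.

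Let $x_i$ be the first valid graph consistent with all answers so far. If $i>1$, then $x_i-x_{i-1}\in\ker\phi_{i-1}$, and Lemma 4.1 supplies $w_{i-1}$. Replacing $s_{i-1}$ by $s_i$ preserves the final states of the first $i-1$ passes.

After round $p$, output the algorithm's coloring of $s_p$. For the analysis, make one more replacement with $x_{p+1}=x$. The algorithm has the same output on $s_{p+1}$, so this output properly colors $x$. ∎

### 4.2 The Absorption Lemma

For a real matrix $L$ with columns $v_e$, let $A(L)=n^{-2}I+LL^\top$. Call $L$ *$\tau$-flat* if it has at most $n^2$ rows and every column satisfies $\|v_e\|_2\le2$ and $v_e^\top A(L)^{-1}v_e\le\tau$.

**Lemma 4.3 (Absorption Lemma).** Let $\phi$ be an $m$-bit sketch on $E$, with $m\ge1$, and let $0<\tau\le1/2$. Put each pair in $\Omega$ independently with probability $\tau$, and let $X\in\{0,1\}^\Omega$ be uniform. Whp there are a partition $E=\Omega\sqcup K\sqcup F$ and a $\tau$-flat matrix $L$ with columns indexed by $F$ such that:

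1. $|K|=O(m\log^{10}n/\tau)$.
2. For every $y\in\mathbb Z^F$ with $\|Ly\|_\infty\le\log n$, some $X'\in\{0,1\}^\Omega$ has $\phi(X'+y)=\phi(X)$.

We first cancel $y$ by small integers on a set $Q$ of pairs, and then simulate these integers by bits.

For $Q\subseteq E$, let $\Lambda_Q=\ker\phi\cap\mathbb Z^Q$ and
$$h(Q)=\min_{\mathcal A\subseteq\Lambda_Q}\big(\log_{3/2}\det\mathcal A+|Q|-\operatorname{rank}\mathcal A\big),$$
where $\mathcal A$ ranges over sublattices. Let $\mathcal A_Q$ be a minimizer of largest rank, and let $V_Q$ be its span. Minimality gives $\mathcal A_Q=\Lambda_Q\cap V_Q$. Since $\Lambda_Q$ has index at most $2^m$ in $\mathbb Z^Q$,
$$0\le|Q|-\dim V_Q\le h(Q)\le2m.\tag{2}$$

**Claim 4.4.** Every $v\in V_Q$ is within $\ell_\infty$-distance $O(\log^2n)$ of $\mathcal A_Q$.

*Proof.* Assume $V_Q\ne\{0\}$. A primitive rank-$j$ sublattice of the dual lattice $\mathcal A_Q^*$ has determinant $\det\mathcal B/\det\mathcal A_Q$, where $\mathcal B\subseteq\mathcal A_Q$ is its annihilator, of corank $j$. By minimality, this ratio is at least $(2/3)^j$. So Proposition 3.4 applies to $\frac32\mathcal A_Q^*$.

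By Poisson summation, there is $\sigma=O(\log n)$ for which $\sum_{a\in\mathcal A_Q}e^{-\pi\|a-v\|_2^2/\sigma^2}$ varies by a factor of at most $3$ over $v\in V_Q$. Draw $a$ with probability proportional to its term. Completing the square gives
$$\mathbb E\,e^{\langle u,a-v\rangle}\le3e^{\sigma^2\|u\|_2^2/(4\pi)}$$
for $u\in V_Q$, and hence, by projection, for all $u$. Taking $u=\pm e/\sigma$ for each $e\in Q$ shows that some $a$ has $\|a-v\|_\infty\le\sigma\ln(8|Q|)$. ∎

Say that $Q$ *spans* a pair $e$ if some $b\in\mathbb Z^Q$ has $\phi(b)=\phi(e)$ and lies within Euclidean distance $2$ of $V_Q$. Every set spans its own elements.

**Claim 4.5.** If $Q$ spans $e$, then so does every superset of $Q$. Starting from any $Q$, a currently unspanned pair can be added at most $4m$ times.

*Proof.* Let $Q\subseteq Q'$, $\mathcal A=\mathcal A_Q$ and $\mathcal B=\mathcal A_{Q'}$. Write $f=\log_{3/2}\det-\operatorname{rank}$. By (1) and the minimality of $\mathcal A$,
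$$f(\mathcal A+\mathcal B)\le f(\mathcal B)+f(\mathcal A)-f(\mathcal A\cap\mathcal B)\le f(\mathcal B).$$
Since $\mathcal B$ is a minimizer of largest rank, $V_Q\subseteq V_{Q'}$. This proves the first assertion.

Now let $Q'=Q\cup\{e\}$ with $e\notin Q$. If $\mathcal B\subseteq\mathbb Z^Q$, then $h(Q)\le h(Q')-1$. Otherwise, $\mathcal B$ is generated by $\mathcal B\cap\mathbb Z^Q$ and one vector with a nonzero integer $e$-coordinate. Then $\det(\mathcal B\cap\mathbb Z^Q)\le\det\mathcal B$, and so $h(Q)\le h(Q')$. Thus $h$ never decreases.

Suppose $\dim V_{Q'}=\dim V_Q+1$. Then $\mathcal B=\mathcal A+\mathbb Zy$ for some $y$, and $f(\mathcal B)\le f(\mathcal A)$ gives $\operatorname{dist}(y,V_Q)\le3/2$. Also $y_e\neq0$, since otherwise $\mathcal B$ would contradict the choice of $\mathcal A$. Hence $y=\pm(e-b)$ with $b\in\mathbb Z^Q$, and $Q$ spans $e$.

Adding an unspanned pair therefore has one of two effects:

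- The dimension stays fixed. The codimension $|Q|-\dim V_Q$ rises by one, and $h$ rises by at least one.
- The dimension rises by at least two, so the codimension falls.

For the starting set $Q$, the first case occurs at most $2m-h(Q)$ times. By (2), the second occurs at most $2m$ times. ∎

Given $X\in\{0,1\}^W$, say that $Q\subseteq W$ has *capacity $M$* if, for every $b\in\mathbb Z^Q$ with $\|b\|_\infty\le M$, some $X'\in\{0,1\}^W$ has $\phi(X')=\phi(X+b)$.

**Claim 4.6.** Let $M$ be a power of two, $\alpha=1/(4M^2)$ and $|W|\ge10m/\alpha$. For uniform $X\in\{0,1\}^W$, with probability at least $1-2^{m-|W|/10}$, some $Q\subseteq W$ with $|Q|\ge\alpha|W|$ has capacity $M$.

*Proof.* With the stated probability, the $\phi$-fiber of $X$ in $\{0,1\}^W$ has size at least $2^{0.9|W|}$. It then shatters a set $Q$ with $|Q|\ge|W|/4$.

Write any $b\in\{0,\pm1\}^Q$ as $b'-b''$, with $b',b''$ supported on $Q$ and both $X+b'$ and $X+b''$ binary. Take $X''$ in the fiber that agrees with $X+b''$ on $Q$. Then $X'=X''+b$ is binary, and $\phi(X')=\phi(X+b)$. So $Q$ has capacity one.

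Next suppose $Q$ has capacity $j$ and $|Q|\ge10m$. The largest fiber in $\{0,1\}^Q$ shatters some $Q'$ with $|Q'|\ge|Q|/4$. By taking differences in this fiber, every vector in $\{0,\pm1\}^{Q'}$ has the same sketch as a vector in $\{0,\pm1\}^{Q\setminus Q'}$.

An integer vector on $Q'$ bounded by $2j$ is the sum of one bounded by $j$ and $j$ vectors in $\{0,\pm1\}^{Q'}$. Moving the latter to $Q\setminus Q'$ gives a vector on $Q$ bounded by $j$, with the same sketch. So $Q'$ has capacity $2j$. Apply this step $\log M$ times. ∎

*Proof of Lemma 4.3.* Let $M=\Theta(\log^2n)$ be a power of two exceeding $\log n$ plus the bound in Claim 4.4. Set $\alpha=1/(4M^2)$, $T=\lceil8\ln n/\alpha\rceil$ and $\rho=\tau/T$. Give each pair of $\Omega$ a uniform label in $[T]$. We expose one label class at a time, together with its bits, and grow a set $Q$ that is initially empty.

Before step $t$, let $Y$ be the set of pairs that are not spanned by $Q$ and have no label below $t$. Stop if $|Y|\le Cm\log n/(\alpha\rho)$, for a large constant $C$. Otherwise let $W$ be the set of pairs in $Y$ with label $t$. Given the past, $W$ is an independent sample of $Y$ at some rate $\rho'\ge\rho$. The following both hold except with probability $n^{-3}$.

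- Claim 4.6 gives $Q'\subseteq W$ of capacity $M$ with $|Q'|\ge\alpha\rho'|Y|/2$.
- For every set $J$ of at most $4m$ pairs, if $Q\cup J$ spans fewer than $\alpha|Y|/4$ pairs of $Y$, then it spans fewer than $\alpha\rho'|Y|/2$ pairs of $W$.

The second statement is a union bound over at most $n^{8m}$ sets $J$, each failing with probability at most $e^{-\alpha\rho|Y|/12}$.

By Claim 4.5, there is $J\subseteq Q'$ with $|J|\le4m$ such that $Q\cup J$ spans all of $Q'$. Hence $Q\cup Q'$ spans at least $\alpha|Y|/4$ pairs of $Y$. Replace $Q$ by $Q\cup Q'$.

The process stops after at most $T$ steps. The sets $W$ are disjoint, so the final $Q$ has capacity $M$ in $\Omega$. Put the unspanned pairs outside $\Omega$ in $K$. There are $O(m\log^{10}n/\tau)$ of them.

For every other $e\notin\Omega$, choose a witness $b_e$ that $Q$ spans $e$. Let $v_e$ be its projection onto $V_Q^\perp\subseteq\mathbb R^Q$, and let $L$ have columns $v_e$. Then $\|v_e\|_2\le2$, and $L$ has rank at most $2m$ by (2).

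Let $y$ be an integer vector with $\|Ly\|_\infty\le\log n$. The vector $\sum_ey_eb_e$ lies in $Ly+V_Q$. By Claim 4.4, subtracting a point of $\mathcal A_Q$ gives $b\in\mathbb Z^Q$ with $\phi(b)=\phi(y)$ and $\|b\|_\infty\le M$. Applying the capacity of $Q$ to $-b$ gives property 2.

Finally, while some column has $v_e^\top A(L)^{-1}v_e>\tau$, delete it and move $e$ to $K$. Each deletion multiplies $\det(n^2A(L))$ by less than $1-\tau$. This determinant always lies in $[1,(1+4n^4)^{2m}]$, so there are $O(m\log n/\tau)$ deletions. ∎

### 4.3 Hiding a Random Change

A flat matrix lets us cancel a random change by a correction that is small in every coordinate. Call a set $P$ of columns *$\beta$-light* if $\sum_{e\in P}v_ev_e^\top\preceq\beta A(L)$.

**Lemma 4.7.** Let $L$ be $\tau$-flat with column set $F$, and let $P\subseteq F$ be a fixed $\frac12$-light set. Let $z\in[-1,1]^F$ be random. Suppose that, for each fixed $a$, we have $|\langle a,z\rangle|\le B\|a\|_2$ with probability $1-O(n^{-5})$. Then whp some $c$ supported on $F\setminus P$ satisfies
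$$\|c\|_\infty\le2B\sqrt\tau\qquad\text{and}\qquad\|L(z+c)\|_\infty\le1 .$$

*Proof.* Let $A'=A(L)-\sum_{e\in P}v_ev_e^\top$. Then $LL^\top\preceq A(L)\preceq2A'$ and $A'\succeq n^{-2}I$. For $e\notin P$, set $c_e=-v_e^\top A'^{-1}Lz$. Since
$$\|L^\top A'^{-1}v_e\|_2^2\le2v_e^\top A'^{-1}v_e\le4\tau,$$
a union bound gives the first inequality. Also $L(z+c)=n^{-2}A'^{-1}Lz$. This has Euclidean norm at most one, because $\|A'^{-1}L\|\le\sqrt2\,n$ and $\|z\|_2\le n/\sqrt2$. ∎

### 4.4 A Sketching Lower Bound for Coloring

**Parameters.** Set $D=\Delta^{1/(8p)}$, $k=\lfloor\Delta D\rfloor\le n$, and
$$q_i=\tfrac1{16}D^{-2^{-i}},\qquad u_i=k\,q_1\cdots q_i,\qquad\tau_i=D^{-3-8(p-i)},\qquad\kappa_i=D^3/\tau_i .$$
The hypotheses of Theorem 1 give $2^p\le\log n$ and $D^{2^{-p}}\ge(\log n)^{C_0/8}$. We have $q_iu_i\le\Delta/16^{i+1}$ for $i\geq0$, and for $1\le i\le p$,
$$q_i^2=q_{i-1}/16,\qquad q_1\cdots q_i=16^{-i}D^{-1+2^{-i}},\qquad\kappa_i\tau_{i-1}=D^{-5},\qquad\kappa_i\le\Delta/D^2.\tag{3}$$

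By Lemma 4.2 with $S=\lfloor n\sqrt D\rfloor$, it suffices to consider a sketching algorithm with at most $nD$ bits in total. Write $\Phi_i=(\phi_1,\dots,\phi_i)$.

Form $\lfloor n/k\rfloor$ disjoint *clusters* of $k$ vertices. Let $U_0$ be their union, so $|U_0|\ge n/2$. Let $E$ be the set of pairs inside clusters. No other pairs are used.

**Invariants.** After round $i$, the adversary holds:

- a vertex set $U_i$;
- disjoint sets $F_i,\Omega_i\subseteq E$, the *free pairs* and the *absorber*;
- a $\tau_i$-flat matrix $L_i$ with columns indexed by $F_i$;
- a graph $x_i\in\{0,1\}^E$ and a fractional graph $f_i\in[0,1]^E$ that agree outside $F_i$.

Its answers so far equal $\Phi_i(x_i)$, and the following hold.

**(I1)** $\|L_i(x_i-f_i)\|_\infty\le\frac14\log n$. For every $y\in\mathbb Z^{F_i}$ with $\|L_iy\|_\infty\le\log n$, the $\Omega_i$-coordinates of $x_i+y$ can be overwritten by bits so that its sketch is $\Phi_i(x_i)$.

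**(I2)** Each $e\in F_i$ has $q_0/2-iD^{-2}\le f_i(e)\le2\sum_{j=0}^iq_j+iD^{-2}$. If $e$ lies inside $U_i$, then also $f_i(e)\ge q_i$.

**(I3)** $|U_i|\ge|U_0|\prod_{j=1}^i(q_j/64)$, and each cluster contains at most $u_i$ vertices of $U_i$.

**(I4)** Degrees in $x_i$ and $f_i$ are at most $3\sum_{j=0}^iq_ju_j+10i\Delta/D$. Degrees in $\Omega_i$ are at most $\Delta/D$.

**(I5)** Every pair of $E$ inside $U_i$ is in $F_i$, is in $\Omega_1\cup\dots\cup\Omega_i$, or is an edge of $x_i$.

For large $C_0$, the interval in (I2) lies in $(0,1/2)$, (I3) implies $|U_i|\ge n/D$, and (I4) bounds all degrees by $\Delta/2$. Initially take $F_0=E$, $\Omega_0=\emptyset$, $L_0=0$, $x_0=0$ and $f_0\equiv q_0$.

**Lemma 4.8.** Suppose the invariants hold after round $i-1$. For any sketch $\phi_i$, the adversary can restore them after round $i$ whp, with $\Omega_i$ an independent sample of $F_{i-1}$ at rate $\tau_i$.

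*Proof.* Write $f=f_{i-1}$, $L=L_{i-1}$ and $\delta=q_i$. Lightness refers to $L$. Each probabilistic assertion below holds whp.

*Step 1: install a new absorber.* Sample $P\subseteq F_{i-1}$ at rate $1/8$. By Proposition 3.1(b), applied after conjugating by $A(L)^{-1/2}$, the set $P$ is $\frac14$-light. Fix it. Sample $\Omega_i\subseteq P$ at rate $8\tau_i$, and draw uniform bits $X$ on $\Omega_i$. Degrees in $\Omega_i$ are at most $\Delta/D$. Define
$$z_e=\begin{cases}X_e-f(e)&e\in\Omega_i,\\-\dfrac{8\tau_i}{1-8\tau_i}\big(\tfrac12-f(e)\big)&e\in P\setminus\Omega_i,\\0&\text{otherwise.}\end{cases}$$
These coordinates are independent with mean zero. Lemma 4.7, with $B=O(\sqrt{\log n})$, gives a correction $c$ that vanishes on $P$. Let $g'=f+z+c$. Then $g'=X$ on $\Omega_i$, and every other coordinate has moved by at most $D^{-2}/2$.

Apply Lemma 4.3 to $\Phi_i$ on $F_{i-1}$, with this $\Omega_i$ and $X$. It gives $L_i$ and a partition $F_{i-1}=\Omega_i\sqcup K\sqcup F_i$ with $|K|\le nD^2/(4\tau_i)$.

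*Step 2: choose $U_i$.* At most $2|K|/\kappa_i\le n/(2D)$ vertices have $K$-degree above $\kappa_i$. Remove them from $U_{i-1}$, which keeps at least half of its vertices. Sample the rest at rate $1/16$ to obtain $U^\circ$.

Let $K^\circ$ be the set of pairs of $K$ inside $U^\circ$. This set is $\frac14$-light. Indeed, after conjugation, the independent vertex terms of
$$\sum_{u\in U^\circ}\ \sum_{e\in K,\ e\ni u}v_ev_e^\top$$
have norm at most $\kappa_i\tau_{i-1}=D^{-5}$, and the expected sum is at most $I/8$.

Fix $U^\circ$ and sample $U_i\subseteq U^\circ$ at rate $\delta$. The Chernoff bound gives (I3).

*Step 3: move edges into $U_i$.* Let $I_u$ indicate that $u\in U_i$, and put $\xi_u=I_u-\delta$. For pairs inside $U^\circ$, define
$$z'_{uv}=\begin{cases}(1-g'(uv))\,\dfrac{I_uI_v-\delta^2}{1-\delta^2}&uv\in K^\circ,\\2\delta\,\xi_u\xi_v&uv\in F_i,\end{cases}$$
and let $z'$ vanish elsewhere.

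We have $I_uI_v-\delta^2=\xi_u\xi_v+\delta(\xi_u+\xi_v)$. So, for fixed $a$, the value $\langle a,z'\rangle$ is a multilinear quadratic form in $\xi$ plus a linear form. The quadratic coefficients have norm $O(\|a\|_2)$. The linear coefficients have norm $O(\sqrt{\kappa_i}\|a\|_2)$, since degrees in $K^\circ$ are at most $\kappa_i$.

By Proposition 3.1(a), Lemma 4.7 applies with $B=O(\sqrt{\kappa_i}\log n)$ and the $\frac12$-light set $\Omega_i\cup K^\circ$. It gives a correction $c'$ with
$$\|c'\|_\infty=O(D^{-5/2}\log n)\le D^{-2}/2 .$$
Let $g=g'+z'+c'$. Then $\|L(g-f)\|_\infty\le2$. Moreover, $g=X$ on $\Omega_i$, and $g=1$ on the pairs of $K$ inside $U_i$.

The vector $z'$ lowers a coordinate by at most $2\delta^2=q_{i-1}/8$, and only inside $U_{i-1}$, where $f\ge q_{i-1}$. It raises a pair of $F_i$ by at most $2\delta$, and by at least $\delta$ if the pair is inside $U_i$. Hence $g\in[0,1]^E$, and $g$ satisfies the bounds of (I2) on $F_i$.

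At any vertex, the increase in degree from $f$ to $g$ is at most
$$\Delta/D+kD^{-2}+\kappa_i+2\delta u_i+2\delta^3u_{i-1}\le3\Delta/D+3q_iu_i .$$

*Step 4: round and absorb.* Apply Proposition 3.2 to $g$ and the matrix obtained by stacking $L$, $L_i$, and the vertex–edge incidence matrices of $F_i$ and of $E\setminus F_i$. Let $y$ be the resulting graph. Then $y-x_{i-1}$ is supported on $F_{i-1}$, and
$$\|L(y-x_{i-1})\|_\infty\le O(\sqrt{\log n})+2+\tfrac14\log n\le\log n .$$
Use (I1) to overwrite $y$ on $\Omega_{i-1}$, obtaining $x_i$ with $\Phi_{i-1}(x_i)=\Phi_{i-1}(x_{i-1})$. Answer $\phi_i(x_i)$. Let $f_i$ equal $g$ on $F_i$ and $x_i$ elsewhere.

The graph $x_i$ still equals $X$ on $\Omega_i$, so Lemma 4.3 and the rounding bound give (I1). Rounding and overwriting add at most $O(\sqrt{\log n})+\Delta/D$ to each degree, which gives (I4). Finally, the pairs of $K$ inside $U_i$ are edges, and nothing outside $F_{i-1}\cup\Omega_{i-1}$ has changed. This gives (I5). ∎

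*Proof of Theorem 1.* Run the adversary for $p$ rounds. Each $\Omega_i$ can be coupled to lie in a fresh independent sample of $E$ at rate $\tau_i$. The union of these samples has edge probability at most $pD^{-3}<1/2$, so whp it has no clique on more than $3\log n$ vertices. Fix an outcome in which this holds and all rounds succeed. Consider the coloring output on $x_p$.

Suppose $e\in F_p$ is not an edge of $x_p$. Since $\|L_pe\|_\infty\le2$, (I1) gives a simple graph that contains $e$ and has the same sketches. Its degrees are at most $\Delta/2+1+\Delta/D$, so it is valid. The algorithm gives it the same coloring. Therefore no pair of $F_p$ is monochromatic.

By (I5), the vertices of $U_p$ that share a cluster and a color form a clique in $\bigcup_i\Omega_i$. There are thus at most $3\log n$ of them. By (I3) and (3), some cluster contains at least $k\,1024^{-p}D^{-1+2^{-p}}$ vertices of $U_p$. The number of colors is at least
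$$\frac{\Delta\,D^{2^{-p}}}{6\log^{11}n}\ \ge\ \Delta\,D^{2^{-p-1}}=\Delta^{1+1/(16p2^p)} .\qquad∎$$

## 5 The Algorithm

**Theorem 2.** There is a constant $C_1$ such that the following holds. Let $0<\varepsilon\le1/2$ and $\Delta^\varepsilon\ge(\log n)^{C_1\log(1/\varepsilon)}$. A deterministic algorithm for dynamic streams finds a $\Delta^{1+O(\varepsilon)}$-coloring in $O(\log(1/\varepsilon))$ passes and $O(n\log n)$ bits of space.

Taking $\varepsilon=2^{-cp}$ gives Result 2, with small $p$ covered by [ACS22].

Let $G=(V,E_G)$ be the final graph. As in [ACS22], deterministic sparse recovery finds its edges in any prescribed set of pairs in one pass and $O(j\log n)$ bits, provided there are at most $j$ of them. Counters are kept modulo a large polynomial in $n$. Objects shown to exist below are either hardwired or chosen by a fixed rule from the stored data.

### 5.1 A Family of Coloring Functions

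Fix an integer $r\ge\log^3n$ with $r^{99}<\Delta$. Put $t=r^4$, $B=\lceil\Delta/t\rceil$ and $s=B/r$. A *seed* $\sigma$ is a tuple of functions $h_1,\dots,h_t:V\to[B]$. Define the collision count of a pair and the *load* of a vertex by
$$c_\sigma(uv)=|\{i:h_i(u)=h_i(v)\}|,\qquad\ell_\sigma(v)=t^{-2}\sum_{u:\,uv\in E_G}c_\sigma(uv).$$
A *test* is a vector $w\in[0,1/2]^V$ whose entries sum to at most one.

A *threshold graph* on $Z\subseteq V$ has edge set $\{uv:\langle a_u,a_v\rangle>b_u+b_v\}$, for reals $b_v$ and vectors $a_v$ of dimension $\lceil Cr^2\log n\rceil$. Here $C$ is a large constant. Call $\sigma$ *generic* if the following holds for every $Z$ and every threshold graph $J$ on $Z$ of maximum degree at most $s$: there are at most $2t|Z|/r$ pairs $(v,i)$ for which some $J$-neighbor $u<v$ has $h_i(u)=h_i(v)$.

**Lemma 5.1.** There is a family $\mathcal F_r$ of $\Delta r^3$ generic seeds such that, for every valid graph and every test $w$, at most an $r^{-2}$ fraction of the seeds have $\langle w,\ell_\sigma\rangle>8$.

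*Proof.* Choose the seeds independently and uniformly. Warren's theorem [War68] bounds the number of sign patterns of $j$ quadratic polynomials in $l$ variables by $O(j)^l$. So there are $\exp(O(zr^2\log^2n))$ choices of $(Z,J)$ with $|Z|=z$.

For a fixed choice, expose the hash values in vertex order. Each $(v,i)$ is counted with conditional probability at most $s/B=1/r$. The count exceeds $2tz/r$ with probability at most $e^{-zr^3/3}$. Thus whp all seeds are generic.

For a fixed set $Y$ of at most $2\Delta$ pairs, $\sum_{e\in Y}c_\sigma(e)$ is a sum of pairwise independent indicators with mean at most $2t^2$. By Chebyshev's inequality, it exceeds $4t^2$ with probability at most $1/(2t^2)$. More than $\Delta r$ seeds do so with probability at most $e^{-\Delta r/6}$. Whp this happens for none of the at most $n^{4\Delta}$ sets $Y$. Fix a family with both properties.

Given $G$ and $w$, sample each edge $uv$ with probability $w_u+w_v$. By the Chernoff bound, some outcome $Y$ has at most $2\Delta$ edges and satisfies $\sum_{e\in Y}c_\sigma(e)>4t^2$ for every seed with $\langle w,\ell_\sigma\rangle>8$. There are therefore at most $\Delta r$ such seeds. ∎

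### 5.2 Dense Certificates

An *$(r,d)$-certificate* for $U\subseteq V$ consists of stored edges and a symmetric nonnegative matrix $H$ on $U$, determined by the stored data, such that:

- its entries are at most $r^6/\Delta$, and its row sums are at most $d$;
- for every $W\subseteq U$ and $d'$, if $H[W]$ has row sums at most $d'$, then the stored data determine a proper coloring of $G[W]$ with $O(\Delta(d'+\log n))$ colors.

A certificate remains one when $U$ shrinks or $r$ grows.

**Lemma 5.2.** Let $\sigma$ be generic and $1\le d\le r$. If $\ell_\sigma\le d$ on $U$, then the at most $r^9|U|$ edges of $G[U]$ with $c_\sigma>0$ give an $(r,d)$-certificate.

*Proof.* Call an index $i$ *allowed* at $v$ if $v$ has at most $2dt$ neighbors in $U$ with the same $h_i$-value. At least $t/2$ indices are allowed. Form a multigraph $F$ with one copy of $uv\in E_G$ for each $i$ that is allowed at both ends and has $h_i(u)=h_i(v)$. Write $F(W)$ and $H(W)$ for sums over unordered pairs inside $W$.

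We find $H$ with entries in $[0,d/s]$ and row sums at most $d$ such that
$$F(W)/t^2\le H(W)+6|W|\qquad\text{for all }W\subseteq U.\tag{4}$$
Note that $d/s\le r^6/\Delta$. By the minimax theorem, it suffices to satisfy (4) in expectation under any given distribution of $W$. Put $K_{uv}=\Pr(u,v\in W)$. This matrix is positive semidefinite and has trace $\mathbb E|W|$.

Choose a feasible $H$ maximizing $\mathbb EH(W)$. Let $\theta_v\ge0$ be optimal dual variables for the row constraints. By duality, $\mathbb EH(W)\ge d\sum_v\theta_v$. By complementary slackness, pairs with $K_{uv}>\theta_u+\theta_v$ have $H_{uv}=d/s$. These pairs therefore form a graph of maximum degree at most $s$.

The Johnson–Lindenstrauss lemma gives vectors $a_v$ of dimension $O(r^2\log n)$ with
$$|\langle a_u,a_v\rangle-K_{uv}|\le(K_{uu}+K_{vv})/r .$$
Let $J$ be their threshold graph with $b_v=\theta_v+K_{vv}/r$. Its edges have $K_{uv}>\theta_u+\theta_v$, so its maximum degree is at most $s$. We bound two contributions to $\mathbb EF(W)/t^2$.

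- Pairs outside $J$ have $K_{uv}\le\theta_u+\theta_v+2(K_{uu}+K_{vv})/r$. Degrees in $F$ are at most $dt^2$, so these pairs contribute at most $d\sum_v\theta_v+2\,\mathbb E|W|$.
- By genericity applied to $J[W]$, at most $(2t|W|/r)(2dt)\le4t^2|W|$ edges of $F[W]$ lie in $J$. These contribute at most $4\,\mathbb E|W|$.

This proves (4).

Now suppose $H[W]$ has row sums at most $d'$. Applying (4) to all subsets of $W$ gives an ordering in which each vertex has at most $(d'+12)t^2$ edges of $F$ to earlier vertices. Each vertex thus has at least $t/4$ allowed indices that carry at most $4(d'+12)t$ of these edges each. Let every vertex choose one such index at random.

Whp each $v$ has $O(d'+\log n)$ earlier $G$-neighbors that chose its index $i$ and share its $h_i$-value. Fix such a choice; it can be checked from the stored edges. Color each of the $tB\le2\Delta$ classes $(i,h_i(v))$ greedily with its own palette. ∎

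### 5.3 The Recursive Coloring Algorithm

**Lemma 5.3.** Let $|U|>\Delta$. Each of the following takes three passes and $O(r^{11}|U|\log n)$ bits.

(a) Find an $(r,r)$-certificate for all but $8|U|/r$ vertices of $U$.

(b) Given an $(r,d)$-certificate with $\log n\le d\le r$, partition all but $|U|/r$ vertices of $U$ into $O(\log n)$ sets with $(r,d^{4/5})$-certificates.

*Proof.* (a) In one pass, compute the average load on $U$ for each seed of $\mathcal F_r$. By Lemma 5.1, some seed has average at most $8$. Compute its individual loads in a second pass. In a third pass, apply Lemma 5.2 to the vertices of load at most $r$.

(b) Let $P=H/d$. Its rows $P_u$ are tests, with entries and squared norms at most $r^6/\Delta$. Sample $T\subseteq U$ at rate $\gamma=r^8/\Delta$. By Markov's inequality, the Chernoff bound and Proposition 3.1(b), some outcome satisfies
$$|T|\le2\gamma|U|,\qquad\frac1\gamma\sum_{u\in T}P_{uv}\le2\ \text{ for all }v,\qquad P^2\preceq\frac1\gamma\sum_{u\in T}P_uP_u^\top+\frac{I}{\sqrt r}.$$

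In one pass, compute $\langle P_u,\ell_\sigma\rangle$ for every $u\in T$ and $\sigma\in\mathcal F_r$. This takes at most $2r^{11}|U|$ counters. Round the weights up to multiples of $n^{-3}$, which adds at most one to each value. By Lemma 5.1, some seed has computed value at most $9$ for all but $|T|/r^2$ of these tests.

Use two more passes to certify the vertices of load at most $\sqrt d$ under this seed, by Lemma 5.2. They form one part.

Let $W$ be any set of remaining vertices with $|W|>|U|/r$. Each test of value at most $9$ has $\langle P_u,1_W\rangle\le9/\sqrt d$. Hence
$$\|P1_W\|_2^2\le\frac9{\sqrt d}\cdot2|W|+\frac{2|U|}{r^2}+\frac{|W|}{\sqrt r}\le\frac{21|W|}{\sqrt d}.$$
So at least half the vertices of $W$ have row sum at most $7d^{3/4}\le d^{4/5}$ in $H[W]$. Make them a part, certified by the restriction of $H$. After at most $\log n$ repetitions, at most $|U|/r$ vertices remain. ∎

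*Proof of Theorem 2.* Let $r_0=\lceil\Delta^\varepsilon\rceil$. A *piece* is a triple $(U,r,d)$ with $r\geq r_0$ and $|U|\le n/r^{100}$. Either $d=\infty$, or $d\le r$ and we hold an $(r,d)$-certificate for $U$. Different pieces use disjoint palettes.

> **Algorithm 1.**
>
> 1. Use the two passes of [ACS22] to find a map $V\to[\Delta]$ with at most $4n$ monochromatic edges, and store these edges. Color the vertices incident to at most $8r_0^{100}$ of them with $O(\Delta r_0^{100})$ colors. The other vertices form a piece $(U,r_0,\infty)$.
> 2. Process all current pieces in parallel until none remain. For each, use the first rule that applies.
>    - If $|U|\le\Delta$, give its vertices distinct colors.
>    - If $r^{99}\ge\Delta$, recover the at most $n/r$ edges of $G[U]$ and color greedily.
>    - If $d\le r_0$, color $U$ from its certificate.
>    - Otherwise apply Lemma 5.3(a) if $d=\infty$, and Lemma 5.3(b) if not. The certified parts become pieces with parameters $(r,r)$ or $(r,d^{4/5})$, respectively. The leftover set becomes a piece with parameters $(\lceil r^{1.005}\rceil,d)$.

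The leftover set has at most $8n/r^{101}$ vertices, so it is indeed a piece.

Along any branch, $d$ becomes finite at most once. Every other step multiplies $\log d$ by $4/5$ or multiplies $\log r$ by at least $1.005$. A branch ends once $d\le r_0$ or $r^{99}\ge\Delta$. The depth, and hence the number of passes, is $O(\log(1/\varepsilon))$.

There are $(\log n)^{O(\log(1/\varepsilon))}\le r_0$ pieces in total, if $C_1$ is large enough. Each uses $O((n/r_0)\log n)$ bits, since the matrices $H$ are determined by the stored data and need not be kept. Each finished piece uses $O(\Delta r_0)$ colors. The total is $O(n\log n)$ bits and $O(\Delta r_0^{100})=\Delta^{1+O(\varepsilon)}$ colors. ∎

**Corollary 5.4.** Fix $\alpha,\beta\in(0,1)$, and let $2^{(\log n)^\alpha}\le\Delta\le n^{8/9}$. For deterministic semi-streaming algorithms in dynamic streams:

1. coloring with $\Delta\cdot\mathrm{polylog}(n)$ colors requires $(1-o(1))\log\log\Delta$ passes;
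2. coloring with $\Delta\cdot2^{(\log\Delta)^\beta}$ colors has pass complexity $\Theta(\log\log\Delta)$.

*Proof.* For the first part, take $p=\lfloor\log\log\Delta-3\log\log\log\Delta\rfloor$ in Theorem 1. Then $\Delta^{1/(p2^p)}\ge2^{(\log\log\Delta)^2}$, which exceeds every fixed power of $\log n$.

For the second part, take $p=\lfloor\frac{1-\beta}2\log\log\Delta\rfloor$ in Theorem 1. In Theorem 2, take $\varepsilon$ to be a small constant times $(\log\Delta)^{\beta-1}$. ∎
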